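\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title{Global Solutions for a Coupled Plastic Sea-Ice Model without Regularisation or Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand\div{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
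\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence for the cavitating-fluid model of sea ice, which is
Hibler's plastic rheology with zero shear strength, coupled to the transport of
thickness and concentration. The domain is the two-dimensional torus, and the
momentum balance is taken in the drag-dominated regime. The stress law is not
regularised, the transport equations contain no diffusion, and the ridging
constraint is imposed exactly. The data may be large and discontinuous. Under
freezing conditions they may contain open water. The key estimate shows that the
hardening of compacted ice controls the divergence of the velocity in $L^2$.
It follows that the velocity lies in $W^{1,q}$ for all $q<2$ at almost every
time, and that the flow rule holds pointwise almost everywhere.
\end{abstract}

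\section{Introduction}
In Hibler's model \cite{H79}, pack ice is a plastic material whose strength $P$
depends on its thickness $h$ and its concentration $A$. The strength determines
the velocity through the momentum balance, and the velocity transports $h$ and
$A$. Existing analytical results either interrupt this feedback or smooth it.

For prescribed mass and strength, the momentum equation has global solutions.
This was shown by Dingel and Disser \cite{DD25} for a stress with cut-offs, by
Denk, Gmeineder and Hieber \cite{DGH25} for the unregularised stress, and by
Schneider \cite{S26} for the unregularised stress with coefficients that may
vanish. For the coupled system with a regularised stress, strong solutions are
known locally in time \cite{BDHH22,LTT22,B25}, and globally near equilibria when
$h$ and $A$ diffuse \cite{BDHH22}. Kukavica and Lin \cite{KL26} recently kept the
exact stress. They proved local well-posedness for constant $h$ and $A$, and a
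short-time a priori estimate for the coupled system with diffusion. The coupling
of the exact stress with pure transport is the main problem left open in
\cite{S26}.

There is a structural obstruction to this problem. Ice that yields under
dilatant shear loses strength, so that further deformation concentrates in it.
The linearised system is then ill-posed in the sense of Hadamard; see
\cite{GK95,G99} and the formal two-dimensional analysis in
\cite[Section 6]{KL26}. The mechanism is present for every finite aspect ratio
$e$ of the yield ellipse. It is absent for $e=\infty$, where the ice resists
compression but neither shear nor tension. This is the cavitating fluid, which
Flato and Hibler \cite{FH90,FH92} proposed for climate studies.

We solve the coupled problem in this case, when the terms proportional to the
ice mass are neglected in the momentum balance. Theorem \ref{th:main} gives
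solutions on any time interval for bounded measurable data of arbitrary size.
It covers quadratic and linear ocean drag, thermodynamic sources and the
constraint $A\le1$. To our knowledge, it is the first global existence theorem
for a two-dimensional plastic sea-ice model in which both the stress law and the
transport equations are left unregularised.

The usual energy estimate only bounds the divergence of the velocity as a
measure, which is not enough for transport. Our proof has three further
ingredients. First, we differentiate the minimal complementary energy in time.
Hardening gives the resulting term a sign, and we obtain a bound on
$\int P(\div\bfu)^2$ over space and time. Second, a planar identity turns this
into a Sobolev bound for $\bfu$, although the quadratic drag degenerates where
the ice moves with the water. Third, we compare approximate solutions along
their trajectories. There, compaction and ridging act as two reflections of the
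state $(h,A)$, and we construct a distance that is stable under both.

Several tools are borrowed. Trajectories are controlled by the theory of DiPerna
and Lions \cite{DL89} and the logarithmic estimate of Crippa and De Lellis
\cite{CD08}. Jacobs \cite{J22} used such estimates to exclude mixing in
multi-species porous medium systems. In that setting the pressure is a function
of the densities, whereas here it is only constrained by them. The lower bound
on the pressure is penalised in the manner of Lewy and Stampacchia \cite{LS69}.
The Sobolev estimate is related to second-order estimates for the $p$-Laplacian
\cite{DS04,CM18}, and the choice of distance follows an idea from the theory of
oblique reflection \cite{HR81,DI91}.

We do not treat finite $e$, inertia or coasts, and we do not prove uniqueness.
These questions are discussed in Section \ref{sec:open}.

\section{Model}
Let $\Omega=\mathbb R^2/\mathbb Z^2$, $T>0$ and $Q_T=(0,T)\times\Omega$. We write
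$\bfu$ for the ice velocity, $\bfu_o$ for the ocean velocity and $\bff$ for the
wind stress. The ocean drag is $-F(\bfu-\bfu_o)$, where
\begin{align*}
 F(\bfv):=\lambda(|\bfv|)\bfv,\qquad \lambda(s):=c_l+c_os,\qquad
 c_l,c_o\ge0,\quad c_l+c_o>0 .
\end{align*}
The quadratic drag of \cite{H79,S26} corresponds to $c_l=0$. We omit inertia,
the Coriolis force and the tilt of the sea surface, which is the case $m=0$ of
the momentum equation in \cite{S26}. Thus $F(\bfu-\bfu_o)=\div\bfsigma+\bff$.
The ice strength is
\begin{align}\label{eq:P}
 P=P(h,A):=P^*h\exp(-C_*(1-A)),\qquad P^*,C_*>0 .
\end{align}
Hibler's yield set and its support function are
\begin{align*}
 \K_e(P)&=\big\{\bfsigma:\ (\tr\bfsigma+P)^2+2e^2|\dev\bfsigma|^2\le P^2\big\},\\
 D_e(P,\bfxi)&=\frac P2\Big(\sqrt{(\tr\bfxi)^2+2e^{-2}|\dev\bfxi|^2}-\tr\bfxi\Big).
\end{align*}
The plastic law requires $\bfsigma\in\K_e(P)$ and
$\bfsigma:\varepsilon(\bfu)=D_e(P,\varepsilon(\bfu))$, where
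$\varepsilon(\bfu)$ is the symmetric gradient. For $e=\infty$ this means
$\bfsigma=-p\bfI$ with $0\le p\le P$ and $-p\div\bfu=P(\div\bfu)^-$. Here
$s^\pm=\max\{\pm s,0\}$. The coupled system is therefore
\begin{subequations}\label{eq:model}
\begin{gather}
 F(\bfu-\bfu_o)+\nabla p=\bff,\label{eq:momentum}\\
 0\le p\le P(h,A),\qquad p(\div\bfu)^+=0,\qquad (P(h,A)-p)(\div\bfu)^-=0,\label{eq:flowrule}\\
 \partial_th+\div(h\bfu)=S_h(t,x,h,A),\label{eq:h}\\
 \partial_tA+\div(A\bfu)=S_A(t,x,h,A)-r,\label{eq:A}\\
 A\le1,\qquad r\ge0,\qquad r(1-A)=0,\label{eq:ridging}
\end{gather}
\end{subequations}
with $(h,A)=(h_0,A_0)$ at $t=0$. The ice expands only at zero pressure, is
compacted only at the pressure $P$, and is incompressible in between. The
multiplier $r$ describes the loss of area by ridging.

\section{Assumptions}
\begin{assumption}\label{ass}
There are constants $L\ge1$ and $s_0\ge0$ such that the following hold.
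\begin{enumerate}
 \item[(A1)] $\bfu_o\in C^1(\overline{Q_T})^2$, and $\bff=F(\bfw)$ with
 $\bfw\in W^{2,\infty}(Q_T)^2$.
 \item[(A2)] $S_h$ and $S_A$ are Lipschitz continuous on bounded subsets of
 $\overline{Q_T}\times[0,\infty)\times[0,1]$, and
 \begin{align*}
  s_0-Lh\le S_h\le L(1+h),\qquad -LA\le S_A\le L .
 \end{align*}
 \item[(A3)] $h_0,A_0\in L^\infty(\Omega)$ satisfy $0\le A_0\le\min\{1,Lh_0\}$,
 and $h_*:=\essinf h_0$ satisfies $h_*+s_0>0$.
\end{enumerate}
\end{assumption}
The field $\bfu_F:=\bfu_o+\bfw$ is the free-drift velocity, and we set
$b:=\div\bfu_F$. For quadratic air and ocean drag, $\bfw$ is a constant multiple
of the wind velocity. Note that $\bff\in W^{2,\infty}(Q_T)^2$.

Condition (A3) covers two situations. If $h_*>0$, the sources may vanish. If
$s_0>0$, open water freezes, and $h_0$ may vanish on an arbitrary measurable
set. An example of the second kind is Hibler's choice
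\begin{align*}
 S_h=A\phi(h/A)+(1-A)\phi(0),\qquad
 S_A=\frac{\phi(0)}{H_0}(1-A)-\frac{A}{2h}S_h^-
\end{align*}
with $H_0>0$ and a bounded Lipschitz growth rate $\phi(H)$ such that
$\phi(0)>0$ and $H\phi'(H)$ is bounded.

Throughout, Assumption \ref{ass} is in force. The letters $C$ and $c$ denote
positive constants that depend only on $T$ and the data. Further dependences are
shown by subscripts. Integrals without a domain are taken over $\Omega$, and
$\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

For $\bfv,\bfv'\in\mathbb R^2$ put $\Lambda:=\lambda(|\bfv|)+\lambda(|\bfv'|)$, so
that $\Lambda\ge\lambda(|\bfv-\bfv'|)$. The identity
$2F(\bfv)-2F(\bfv')=\Lambda(\bfv-\bfv')+c_o(|\bfv|-|\bfv'|)(\bfv+\bfv')$ gives
\begin{align}\label{eq:mono}
 (F(\bfv)-F(\bfv'))\cdot(\bfv-\bfv')\ge\tfrac12\Lambda|\bfv-\bfv'|^2,\qquad
 |F(\bfv)-F(\bfv')|\le\Lambda|\bfv-\bfv'| .
\end{align}

\section{The pressure problem}\label{sec:pressure}
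\subsection{Penalisation}
For $n\in\mathbb N$ let $\lambda_n:=\lambda+1/n$ and
$F_n(\bfv):=\lambda_n(|\bfv|)\bfv$. This is a $C^1$ diffeomorphism of
$\mathbb R^2$ and satisfies \eqref{eq:mono} with $\lambda_n$ in place of
$\lambda$. Its inverse is the gradient of a strictly convex function
$\Psi_n\ge0$ with $\Psi_n(0)=0$. Define
\begin{align*}
 \bfw_n:=F_n^{-1}(\bff),\qquad b_n:=\div(\bfu_o+\bfw_n).
\end{align*}
Then $\bfw_n\to\bfw$ uniformly, $|\bfw_n|\le|\bfw|$ and
$\lambda_n(|\bfw_n|)\ge\lambda(|\bfw|)$. Differentiating $F_n(\bfw_n)=F(\bfw)$
gives $|\nabla\bfw_n|\le2|\nabla\bfw|$, and $\nabla\bfw_n\to\nabla\bfw$ on
$\{\bfw\ne0\}$. Since $\nabla\bfw=0$ a.e.\ on $\{\bfw=0\}$, the continuous
functions $b_n$ are uniformly bounded and converge to $b$ a.e.

Choose $B_n\in C^1(\overline{Q_T})$, and then $\delta=\delta_n\in(0,1/n]$, such that
\begin{align}\label{eq:B}
 b_n^+<B_n\le b_n^++1/n,\qquad \delta\,\|\partial_tB_n\|_{L^\infty(Q_T)}\le1 .
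\end{align}
Set $\theta(s):=\exp(-s^+/\delta)$ and $\Theta(s):=\delta\theta(s)+s^-$, so that
$\Theta'=-\theta$. Let $V:=W^{1,3/2}(\Omega)$ if $c_o>0$ and $V:=H^1(\Omega)$
otherwise. For $t\in[0,T]$, $\pi\in V$ and $0\le P\in L^\infty(\Omega)$, the
penalised complementary energy is
\begin{align*}
 J(t,\pi,P):=\int\Big(\Psi_n(\bff-\nabla\pi)-\bfu_o\cdot\nabla\pi
   +B_n\Theta(\pi)+\frac{((\pi-P)^+)^2}{2\delta}\Big)\dd x .
\end{align*}
Its minimisers $p$ are the weak solutions of
\begin{align}\label{eq:pen}
 \begin{gathered}
 F_n(\bfv)+\nabla p=\bff,\qquad \bfu=\bfu_o+\bfv,\qquad \div\bfu=\chi-\gamma,\\
 \chi:=B_n\theta(p),\qquad \gamma:=(p-P)^+/\delta .
 \end{gathered}
\end{align}
We call $\chi$ the expansion rate and $\gamma$ the compaction rate. In this
section and the next, $n$ is fixed and omitted from the solution. The constants
$C$ and $c$ do not depend on $n$.

\begin{lemma}\label{lem:pressure}
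Problem \eqref{eq:pen} has a unique solution, and the following statements hold.
\begin{enumerate}
 \item[(a)] $p\ge0$, $0<\chi\le B_n\le C$, $p\chi\le C\delta$ and
 $\bfu\cdot\nabla p\le C$ a.e.
 \item[(b)] $\int\big(\lambda_n(|\bfv|)|\bfv|^2+|\nabla p|^{3/2}+\gamma+\delta\gamma^2\big)\dd x\le C$.
 \item[(c)] $\|p\|_\infty\le C(1+\|P\|_1)$.
 \item[(d)] $\int\theta(p)\,\lambda(|\bfv-\bfw_n|)|\bfv-\bfw_n|^2\dd x\le C\delta$.
 \item[(e)] If $P\le K$, then $\|\bfv\|_{H^1}+\|p\|_{W^{1,4}}\le C_{n,K}$. On the
 set $\{0\le P\le K\}$, the map $(t,P)\mapsto(\bfu,p)$ is continuous from
 $[0,T]\times L^2$ to $L^4\times W^{1,4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functional $J(t,\cdot,P)$ is convex and continuous on $V$. It is coercive,
since its last two terms control the mean value. Hence a minimiser exists.

\textit{(a)} We test $\div(\bfv-\bfw_n)=\chi-\gamma-b_n$ with $\min\{p,0\}$. On
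$\{p<0\}$ we have $\chi=B_n$ and $\gamma=0$. As
$\nabla p=F_n(\bfw_n)-F_n(\bfv)$, we get
\begin{align*}
 \int(B_n-b_n)p^-\dd x=\int_{\{p<0\}}(\bfv-\bfw_n)\cdot\nabla p\dd x\le0 .
\end{align*}
Thus $p\ge0$, and $p\chi\le C\delta$ follows from $se^{-s/\delta}\le\delta$. Two
minimisers differ by a constant, and they coincide because $\Theta$ is strictly
convex on $[0,\infty)$. Young's inequality yields
\begin{align}\label{eq:work}
 \bfu\cdot\nabla p=(\bfu_o+\bfv)\cdot(\bff-F_n(\bfv))
 \le C-c\big(\lambda_n(|\bfv|)|\bfv|^2+|\nabla p|^{3/2}\big).
\end{align}

\textit{(b)} Testing $\div\bfu=\chi-\gamma$ with $1$ and with $p$ gives
$\int\gamma=\int\chi\le C$ and $\int\bfu\cdot\nabla p=\int p\gamma-\int p\chi$.
It remains to use \eqref{eq:work} and $\delta\gamma^2\le p\gamma$.

\textit{(c)} For $k\ge0$ let $\omega(k):=|\{p>k\}|$. Testing with $(p-k)^+$ and
using \eqref{eq:work}, we find $\int_{\{p>k\}}|\nabla p|\dd x\le C\omega(k)$. If
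$k\ge2\|p\|_1$, then $\omega(k)\le1/2$. The Sobolev--Poincar\'e inequality in
$W^{1,1}$ then gives
\begin{align*}
 (l-k)^2\omega(l)\le\|(p-k)^+\|_2^2\le C\omega(k)^2\qquad\text{for }l>k .
\end{align*}
Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS80} shows that
$p\le2\|p\|_1+C$. Finally, $\|p\|_1\le\|P\|_1+\delta\|\gamma\|_1$.

\textit{(d)} We test the equation used in (a) with $\Theta(p)\in[0,\delta]$:
\begin{align*}
 \int\theta(p)(\bfv-\bfw_n)\cdot(F_n(\bfv)-F_n(\bfw_n))\dd x
 =-\int(\chi-\gamma-b_n)\Theta(p)\dd x\le C\delta .
\end{align*}
The claim follows from \eqref{eq:mono}.

\textit{(e)} By (c), $|\div\bfv|\le C_{n,K}$. Let $\tau_z$ be the difference
operator with step $z$, let
$\Lambda:=\lambda_n(|\bfv|)+\lambda_n(|\bfv(\cdot+z)|)$ and
$I:=\int\Lambda|\tau_z\bfv|^2\dd x$. By \eqref{eq:mono},
\begin{align*}
 \tfrac12I&\le\int\tau_z\bff\cdot\tau_z\bfv\dd x+\int(\tau_{-z}\tau_zp)\div\bfv\dd x\\
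 &\le C_{n,K}|z|\big(\|\tau_z\bfv\|_1+\|\tau_z\nabla p\|_1\big)
 \le C_{n,K}|z|\big(|z|+I^{1/2}\big).
\end{align*}
In the last step we used $1/n\le\Lambda$, $\|\Lambda\|_1\le C$ and
$|\tau_z\nabla p|\le C|z|+\Lambda|\tau_z\bfv|$. Hence $\bfv$ is bounded in $H^1$.
Since $H^1$ embeds compactly into $L^8$ and $\nabla p=\bff-F_n(\bfv)$, the
solutions form a relatively compact subset of $L^4\times W^{1,4}$. Continuity
follows from uniqueness.
\end{proof}

\subsection{Sobolev estimate}
The next bound is uniform in $n$, also when $c_l=0$. It requires no derivative
of $P$.

\begin{lemma}\label{lem:sobolev}
For $1<q<2$, the solution of \eqref{eq:pen} satisfies
$\|\bfu\|_{W^{1,q}}\le C_q(1+\|\gamma\|_2)$.
\end{lemma}
\begin{proof}
Step 1: Write $\bfv=\rho\tau$ with $\rho=|\bfv|$ and $|\tau|=1$, and let
$\nu=(-\tau_2,\tau_1)$. On $\{\bfv=0\}$, where $\nabla\bfv=0$ a.e., take
$\tau=(1,0)$. The entries of $\nabla\bfv$ in this frame are
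\begin{align*}
 W:=\tau\cdot\partial_\tau\bfv,\quad U:=\nu\cdot\partial_\tau\bfv,\quad
 Y:=\tau\cdot\partial_\nu\bfv=\partial_\nu\rho,\quad Z:=\nu\cdot\partial_\nu\bfv .
\end{align*}
Thus $\div\bfv=W+Z$ and $\det\nabla\bfv=WZ-UY$. Abbreviate
$\ell:=\lambda_n(\rho)$ and $\alpha:=1+c_o\rho/\ell\in[1,2]$. The Lipschitz
function $g:=\curl\bff$ satisfies $g=\curl(\ell\bfv)=\ell(U-\alpha Y)$. Hence
\begin{align*}
 G:=g/\ell=U-\alpha Y
\end{align*}
belongs to $H^1\cap L^\infty$. For $\psi\in H^1$, integration by parts gives
$\int\psi g=\int\ell\rho\,\partial_\nu\psi$. Let $H\in C^1(\mathbb R)$ with
$|H'|\le1$, and choose $\psi=H(G)/\ell$. We obtain
\begin{align}\label{eq:planar}
 \int\Big(GH(G)+(\alpha-1)Y\big(GH'(G)+H(G)\big)\Big)\dd x
 =\int\frac\rho\ell H'(G)\,\partial_\nu g\dd x\le C,
\end{align}
because $\rho/\ell\le C(1+\rho)$.

Step 2: For $H(G)=G$, the integrand on the left of \eqref{eq:planar} equals
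$U^2-2UY+\alpha(2-\alpha)Y^2$. Since $\int\det\nabla\bfv=0$, we have
$\int UY=\int W(\div\bfv-W)$. Therefore
$\int(U^2+2W^2)\le2\int W\div\bfv+C$, and
\begin{align}\label{eq:UWZ}
 \|U\|_2+\|W\|_2+\|Z\|_2\le C(1+\|\div\bfv\|_2)\le C(1+\|\gamma\|_2).
\end{align}

Step 3: Now take $H(G)=G(1+G^2)^{(q-2)/2}$. Then $0<H'\le1$ and
\begin{align*}
 \widetilde H:=GH'+H=\Big(2-\frac{(2-q)G^2}{1+G^2}\Big)H .
\end{align*}
In particular $G\widetilde H\ge0$ and $|\widetilde H|\le2|G|^{q-1}$. We have
$(\alpha-1)Y=\beta(U-G)$ with $\beta:=1-1/\alpha\in[0,1/2]$, and
\begin{align*}
 GH-\beta G\widetilde H\ge GH-\tfrac12G\widetilde H
 =\frac{2-q}{2}\,G^4(1+G^2)^{(q-4)/2}\ge c_q|G|^q-C .
\end{align*}
So \eqref{eq:planar} gives $c_q\|G\|_q^q\le C+\|U\|_q\|G\|_q^{q-1}$. This bounds
$G$, and hence $Y=(U-G)/\alpha$, in $L^q$ by $C_q(1+\|U\|_q)$. Together with
\eqref{eq:UWZ} and Lemma \ref{lem:pressure}(b), this proves the claim.
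\end{proof}

\section{The penalised evolution problem}
We now couple \eqref{eq:pen} to the transport equations. Let $X(s;t,x)$ be the
position at time $s$ of the trajectory of $\bfu$ that passes through $x$ at time
$t$. The facts on flows that we need are collected in the appendix. A dot denotes
the derivative along trajectories. We require that, along almost every
trajectory,
\begin{align}\label{eq:ode}
 \begin{gathered}
 \dot h=(\gamma-\chi)h+S_h,\qquad \dot A=(\gamma-\chi)A+S_A-r,\\
 A\le1,\qquad r\ge0,\qquad r(1-A)=0,
 \end{gathered}
\end{align}
with initial values $(h_0,A_0)(X(0;t,x))$. Since $\div\bfu=\chi-\gamma$,
\eqref{eq:ode} and \eqref{eq:chain} imply \eqref{eq:h}--\eqref{eq:ridging}.

\subsection{Existence}
\begin{lemma}\label{lem:approx}
For every $n$, the system \eqref{eq:pen}, \eqref{eq:ode} with $P=P(h,A)$ has a
solution with $h,A\in C([0,T];L^2)$. It satisfies
\begin{gather}
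 0\le p\le C,\qquad c(h_*+s_0t)\le h\le C,\qquad 0\le A\le Ch,\qquad
 r\le(\gamma+L)\mathbf 1_{\{A=1\}},\label{eq:bounds}\\
 \dot P\ge P\gamma-C,\qquad |\dot P|\le C(1+\gamma).\label{eq:Pdot}
\end{gather}
\end{lemma}
\begin{proof}
Step 1: Fix $K>0$ and let
$\mathcal C:=\{\hat P\in C([0,T];L^2):0\le\hat P\le K\}$. Given
$\hat P\in\mathcal C$, let $(\bfu,p)(t)$ solve \eqref{eq:pen} with strength
$\hat P(t)$. By Lemma \ref{lem:pressure}, $\bfu$ is bounded in $H^1$, $\div\bfu$
is bounded, and $p$ is bounded in $C^{1/2}(\Omega)$, uniformly in $t$ and
$\hat P$. Along the trajectories of $\bfu$ we solve \eqref{eq:ode} with
\begin{align*}
 \chi=B_n\theta(p),\qquad \gamma=\big(p-\min\{P(h,A),K\}\big)^+/\delta .
\end{align*}
The term $r$ is given by the normal cone to $(-\infty,1]$. The other terms are
locally Lipschitz in $(h,A)$, with linear growth. So there is a unique global
solution \cite[Chapter III]{Br73}. It is bounded and Lipschitz in time, and
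$h,A\ge0$ by (A2). Define $\mathcal T\hat P:=\min\{P(h,A),K\}$.

Step 2: Put $z=(h,A)$ and $z_0=(h_0,A_0)$. Mark the quantities belonging to a
second element of $\mathcal C$ by a tilde, and write $X=X(s;t,x)$ and
$\tilde X=\tilde X(s;t,x+\xi)$. Monotonicity of the normal cone and Gr\"onwall's
inequality give
\begin{multline*}
 |z(t,x)-\tilde z(t,x+\xi)|\le C_{n,K}\Big(|z_0(X)-z_0(\tilde X)|\big|_{s=0}\\
 +\int_0^t\big(|X-\tilde X|+|p(s,X)-\tilde p(s,\tilde X)|\big)\dd s\Big).
\end{multline*}
We apply Lemma \ref{lem:cdl} with $t_0=0$, and then Lemma \ref{lem:comp}. For
$\xi=0$, and in view of Lemma \ref{lem:pressure}(e), this shows that
$z\in L^\infty(0,T;L^2)$ depends continuously on $\hat P$. For $\tilde z=z$ it
shows that the functions $z(t)$ have a common $L^1$ modulus of continuity in $x$.
They therefore form a relatively compact subset of $L^1$.

For $t'<t$ we have $|z(t,x)-z(t',X(t';t,x))|\le C_{n,K}(t-t')$ and
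$\int|X(t';t,x)-x|\dd x\le C(t-t')$. By Lemma \ref{lem:comp}, $z$ has a modulus
of continuity in time that is independent of $\hat P$. Thus
$\mathcal T:\mathcal C\to\mathcal C$ is continuous with relatively compact range.
Schauder's theorem provides a fixed point.

Step 3: At the fixed point, $\div\bfu=\chi-\gamma$. Hence \eqref{eq:h} holds, and
$\|h(t)\|_1\le C$. Lemma \ref{lem:pressure}(c) gives $p\le C_0$, with $C_0$
independent of $K$ and $n$. We choose $K=C_0$. Then
$(p-\min\{P,K\})^+=(p-P)^+$, so the truncation has no effect.

Step 4: Where $\gamma>0$ we have $P<p\le C_0$, and so $h\le C$. Elsewhere
$\dot h\le L(1+h)$. This gives the upper bound for $h$. The lower bound follows
from $\dot h\ge s_0-Ch$.

If $s_0=0$, then $h\ge c$ and $A\le Ch$ is clear. If $s_0>0$, let
$k(t):=\max\{L,L/s_0\}e^{Lt}$. The function $y:=A-kh$ is initially non-positive
and satisfies $\dot y\le(\gamma-\chi)y+L-ks_0\le(\gamma-\chi)y$. Hence $A\le kh$.

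Almost everywhere on $\{A=1\}$ we have $\dot A=0$. This gives the bound for $r$,
and also $-C\le\dot A\le C(1+\gamma)$. Now \eqref{eq:Pdot} follows from
$\dot P=P^*e^{-C_*(1-A)}(\dot h+C_*h\dot A)$ and $\dot h\ge(\gamma-C)h$.
\end{proof}

\subsection{Hardening estimate}
For $\pi\in W^{1,4}(\Omega)$ and $\Phi\in C^1(\mathbb R)$, formula
\eqref{eq:chain} applied to $\Phi(\pi-P)$ gives
\begin{align}\label{eq:renorm}
 \frac{\mathrm d}{\mathrm dt}\int\Phi(\pi-P)\dd x
 =\int\Big(\Phi'(\pi-P)(\bfu\cdot\nabla\pi-\dot P)+\Phi(\pi-P)\div\bfu\Big)\dd x .
\end{align}
No spatial derivative of $P$ appears here.

\begin{lemma}\label{lem:hardening}
The solution of Lemma \ref{lem:approx} satisfies
$\int_{Q_T}P\gamma^2\dd x\dd t\le C$. Consequently, for $1<q<2$,
\begin{align}\label{eq:weighted}
 \int_0^T(h_*+s_0t)\big(\|\gamma\|_2^2+\|\bfu\|_{W^{1,q}}^2\big)\dd t\le C_q .
\end{align}
\end{lemma}
\begin{proof}
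Let $E(t):=J(t,p(t),P(t))=\min J(t,\cdot,P(t))$. Lemma \ref{lem:pressure}(b) gives
$E\ge-C$, and $E(0)\le J(0,0,P(0))\le C$.

Fix $s<s'$, and put $\pi:=p(s)$ and $\gamma_\pi(t):=(\pi-P(t))^+/\delta$. We use
$\pi$ as a competitor at time $s'$. By \eqref{eq:renorm} with
$\Phi(y)=(y^+)^2/(2\delta)$, by \eqref{eq:Pdot} and by $\div\bfu\le C$,
\begin{align*}
 E(s')-E(s)\le J(s',\pi,P(s'))-J(s,\pi,P(s))\le\int_s^{s'}R(s,t)\dd t,
\end{align*}
where
\begin{multline*}
 R(s,t):=\int\Big(F_n^{-1}(\bff-\nabla\pi)\cdot\partial_t\bff
  -\partial_t\bfu_o\cdot\nabla\pi+\partial_tB_n\,\Theta(\pi)\\
  +\gamma_\pi\big(\bfu\cdot\nabla\pi-P\gamma+C\big)+C\delta\gamma_\pi^2\Big)\dd x .
\end{multline*}
All functions other than $\pi$ are evaluated at time $t$. By Lemma
\ref{lem:pressure}(e), $R$ is continuous on $[0,T]^2$. Summing over a partition
of $[0,T]$ and refining it, we obtain
\begin{align*}
 E(T)-E(0)\le\int_0^TR(t,t)\dd t .
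\end{align*}
For $s=t$ we have $\pi=p$ and $\gamma_\pi=\gamma$. The first three terms in $R$
are then bounded, by Lemma \ref{lem:pressure}(b), \eqref{eq:B} and
$\Theta(p)\le\delta$. For the others we use the pointwise bound
$\bfu\cdot\nabla p\le C$ and $\int(\gamma+\delta\gamma^2)\le C$. Hence
\begin{align*}
 R(t,t)\le C-\int P\gamma^2\dd x,
\end{align*}
which proves the first claim. The second follows from \eqref{eq:bounds} and
Lemma \ref{lem:sobolev}.
\end{proof}

\begin{remark}
For general $e$, a formal differentiation of the complementary energy produces
the term $-\int D_e(1,\varepsilon(\bfu))\dot P\dd x$. Without sources, $\dot P$
has the sign of $-\div\bfu$. The term is therefore dissipative for all motions if
$D_e(1,\bfxi)\tr\bfxi\le0$ for all $\bfxi$. This inequality holds only for
$e=\infty$.
\end{remark}

The momentum balance contains no time derivative. Compactness in time comes
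instead from the slow variation of the obstacle $P$ along trajectories.

\begin{lemma}\label{lem:time}
For $s,t\in[0,T]$, write $[\bfv]:=\bfv(t)-\bfv(s)$. Then
\begin{align*}
 \int\lambda(|[\bfv]|)\,|[\bfv]|^2\dd x
 \le C\big(1+\|\gamma(s)\|_2+\|\gamma(t)\|_2\big)(\delta+|t-s|)^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
We apply \eqref{eq:renorm} with $\pi=p(s)$ and $\Phi(y)=(y^+)^2$. We have
$|\bfv(t)||F_n(\bfv(s))|\le F_n(\bfv(t))\cdot\bfv(t)+F_n(\bfv(s))\cdot\bfv(s)$.
Thus Lemma \ref{lem:pressure}(b), \eqref{eq:bounds} and \eqref{eq:Pdot} bound the
right-hand side of \eqref{eq:renorm} by $C$ in absolute value. At time $s$ the
integral on the left is $\delta^2\|\gamma(s)\|_2^2\le C\delta$. Therefore
\begin{align}\label{eq:obstacle}
 \|(p(s)-P(t))^+\|_2^2\le C(\delta+|t-s|)\qquad\text{for all }s,t\in[0,T].
\end{align}
Subtracting \eqref{eq:pen} at the two times gives
\begin{align*}
 \int[F_n(\bfv)]\cdot[\bfv]\dd x
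 =\int\big([\bff]\cdot[\bfv]+[\bfu_o]\cdot\nabla[p]\big)\dd x
  +\int[p]\big([\chi]-[\gamma]\big)\dd x .
\end{align*}
The first integral on the right is at most $C|t-s|$. Moreover,
$[p][\chi]\le p(t)\chi(t)+p(s)\chi(s)\le C\delta$. Since $p>P$ wherever
$\gamma>0$,
\begin{align*}
 -[p][\gamma]\le\gamma(t)(p(s)-P(t))^++\gamma(s)(p(t)-P(s))^+ .
\end{align*}
The claim follows from \eqref{eq:obstacle} and \eqref{eq:mono}.
\end{proof}

\subsection{A distance between ice states}
Let $\bar h\ge1$ be the upper bound for $h$ in \eqref{eq:bounds}. Fix
$\mu,\kappa\in(0,1)$ with
\begin{align*}
 \frac1\mu=1+\frac1{8C_*},\qquad \kappa\bar h\le\min\Big\{1,\frac\mu{4C_*}\Big\}.
\end{align*}
For $0<h\le\bar h$ and $0\le A\le1$ we use the variables
\begin{align*}
 a:=A/h,\qquad \zeta:=\log h,\qquad \eta:=-\log(a+\kappa).
\end{align*}
Expansion and compaction change only $\zeta$, while ridging changes only $\eta$.
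The distance between two states is
\begin{align}\label{eq:M}
 M:=\max\{|\zeta_1-\zeta_2|,\ \mu|\eta_1-\eta_2|\}.
\end{align}

\begin{lemma}\label{lem:distance}
\begin{enumerate}
 \item[(a)] If $M=\zeta_1-\zeta_2$, then $M\le2\log(P_1/P_2)$.
 \item[(b)] If $M=\mu(\eta_1-\eta_2)>0$, then $A_1<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(a)} We have $A=e^\zeta(e^{-\eta}-\kappa)$, and so
\begin{align*}
 \partial_\zeta\log P=1+C_*A,\qquad \partial_\eta\log P=-C_*(A+\kappa h).
\end{align*}
Consider the segment that joins the two states in the $(\zeta,\eta)$ plane. On it
we have $h\le\bar h$, $A\ge0$ and
$A+\kappa h=e^{\zeta-\eta}\le1+\kappa\bar h\le2$. Since
$|\eta_1-\eta_2|\le M/\mu$, the derivative of $\log P$ along the segment is at
least
\begin{align*}
 \big(1-C_*(1/\mu-1)A-C_*\kappa h/\mu\big)M\ge M/2 .
\end{align*}

\textit{(b)} The constraint $A\le1$ reads
$\eta\ge\eta_*(\zeta):=-\log(e^{-\zeta}+\kappa)$, and $0<\eta_*'<1$. If $A_1=1$,
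then $\eta_1-\eta_2\le\eta_*(\zeta_1)-\eta_*(\zeta_2)\le|\zeta_1-\zeta_2|\le M$.
This contradicts $\eta_1-\eta_2=M/\mu>M$.
\end{proof}

\section{Main result}
\begin{definition}\label{def:solution}
A solution of \eqref{eq:model} consists of functions
\begin{gather*}
 \bfu\in L^\infty(0,T;L^2(\Omega)^2),\qquad
 p\in L^\infty(Q_T)\cap L^\infty(0,T;W^{1,3/2}(\Omega)),\\
 0\le h,A\in L^\infty(Q_T),\qquad r\in L^1(Q_T),
\end{gather*}
with $\div\bfu\in L^1(Q_T)$, such that \eqref{eq:momentum}, \eqref{eq:flowrule}
and \eqref{eq:ridging} hold a.e.\ in $Q_T$, and
\begin{align*}
 \int_{Q_T}\big(h(\partial_t\varphi+\bfu\cdot\nabla\varphi)+S_h\varphi\big)\dd x\dd t
 +\int h_0\varphi(0)\dd x&=0,\\
 \int_{Q_T}\big(A(\partial_t\varphi+\bfu\cdot\nabla\varphi)+(S_A-r)\varphi\big)\dd x\dd t
 +\int A_0\varphi(0)\dd x&=0
\end{align*}
for all $\varphi\in C_c^1([0,T)\times\Omega)$.
\end{definition}

\begin{theorem}\label{th:main}
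Let $T>0$ be arbitrary and let Assumption \ref{ass} hold.
\begin{enumerate}
 \item[(a)] The coupled system \eqref{eq:model} has a solution on $(0,T)$. Along
 a subsequence of the penalised solutions, $\bfu_n\to\bfu$ and
 $\nabla p_n\to\nabla p$ in $L^1(Q_T)$, and $(h_n,A_n)(t)\to(h,A)(t)$ in
 $L^1(\Omega)$ for every $t$.
 \item[(b)] This solution satisfies $h\ge c(h_*+s_0t)$ and
 $\div\bfu\le(\div\bfu_F)^+$ a.e. For every $1<q<2$,
 \begin{align*}
  \int_{Q_T}P(\div\bfu)^2\dd x\dd t
  +\int_0^T(h_*+s_0t)\|\bfu\|_{W^{1,q}}^2\dd t\le C_q .
 \end{align*}
\end{enumerate}
\end{theorem}
In particular, for almost every $t$ the velocity has no jump discontinuities,
even if $h_0$ and $A_0$ do.

\subsection{Convergence of the velocity and the expansion rate}
We now write the index $n$ on the solutions of Lemma \ref{lem:approx}. For
$0<t_0<T$ let $Q_{t_0,T}:=(t_0,T)\times\Omega$. Note that $h_*+s_0t\ge ct$.

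Step 1: By Lemma \ref{lem:pressure}(b), $(\bfv_n)$ is bounded in
$L^\infty(0,T;L^2)$. On $Q_{t_0,T}$, estimate \eqref{eq:weighted} controls its
translations in space. Lemma \ref{lem:time} controls its translations in time,
because $\delta_n\to0$. The Riesz--Kolmogorov theorem gives a subsequence with
$\bfv_n\to\bfv$ in $L^1(Q_T)$ and a.e. We put $\bfu:=\bfu_o+\bfv$, which inherits
the Sobolev bound in \eqref{eq:weighted}.

The functions $F_n(\bfv_n)$ are bounded in $L^\infty(0,T;L^{3/2})$. Hence they
converge to $F(\bfv)$ in $L^1(Q_T)$, and $(\nabla p_n)$ converges in $L^1(Q_T)$.
Write $p_n=\bar p_n(t)+p_n^0$, where $\bar p_n$ is the spatial mean. By
Poincar\'e's inequality and \eqref{eq:bounds}, $(p_n^0)$ converges in $L^2(Q_T)$.
We do not claim that the means converge strongly.

The sequences $(\gamma_n)$ and $(r_n)$ are bounded in $L^\infty(0,T;L^1)$ and in
every $L^2(Q_{t_0,T})$. Along a further subsequence, they converge to $\gamma$
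and $r$, weakly in $L^1(Q_T)$ and in every $L^2(Q_{t_0,T})$. We may also assume
that $p_n\to p$ and $\chi_n\to\chi$ weakly-$*$ in $L^\infty(Q_T)$. Then
\eqref{eq:momentum} holds, and $\div\bfu=\chi-\gamma$.

Step 2: We claim that
\begin{align}\label{eq:chi}
 \chi_n\to\chi=b^+\mathbf 1_{\{\bfu=\bfu_F\}}\qquad\text{strongly in }L^1(Q_T).
\end{align}
Lemma \ref{lem:pressure}(d) gives $\chi_n|\bfv_n-\bfw_n|\to0$ in $L^1(Q_T)$. Thus
$\chi=0$ a.e.\ on $\{\bfu\ne\bfu_F\}$. On $N:=\{\bfu=\bfu_F\}$ we have
$\div\bfu=b$ a.e., because $\bfu(t)$ is a Sobolev function for a.e.\ $t$. There,
$\chi=b+\gamma\ge b$ and $\chi\ge0$. On the other hand, $\chi_n\le B_n\to b^+$ in
$L^1(Q_T)$. Hence $\chi=b^+$ on $N$. The non-negative functions
$\chi_n\mathbf 1_{Q_T\setminus N}$ and $(B_n-\chi_n)\mathbf 1_N$ converge weakly
to zero, and therefore strongly in $L^1$. This proves \eqref{eq:chi}.

\subsection{Convergence of the thickness and the concentration}
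Fix $t\in(0,T]$. We show that $(h_n,A_n)(t)$ is a Cauchy sequence in
$L^1(\Omega)$. In Steps 3--7, a function with index $n$ is evaluated along the
trajectory $X_n(s):=X_n(s;t,x)$, $0\le s\le t$, unless its argument is shown. We
regard it as a function of $(s,x)$. Since $\div\bfu_n\le C$, inequality
\eqref{eq:compress} shows that this composition preserves all integral bounds.
Limits are taken as $n,j\to\infty$, and $t_0\in(0,t)$ is fixed until the end of
Step 7.

Step 3: By \eqref{eq:weighted} and the Cauchy--Schwarz inequality,
$\int_\sigma^T\|\nabla\bfu_n(s,\cdot)\|_{3/2}\dd s\le C\sqrt{\log(T/\sigma)}$ for
$0<\sigma<t$. We apply Lemma \ref{lem:cdl} with $\xi=0$ and with $\sigma$ as the
cut-off time. Together with Step 1, this gives
\begin{align*}
 \limsup_{n,j}\int\sup_{s\le t}\log\Big(1+\frac{|X_n-X_j|}\sigma\Big)\dd x
 \le C+C\sqrt{\log(T/\sigma)} .
\end{align*}
The right-hand side is $o(\log(1/\sigma))$ as $\sigma\to0$. Hence
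$\sup_s|X_n-X_j|\to0$ in measure. By Lemma \ref{lem:comp}, Step 1 and
\eqref{eq:chi}, we conclude that along the trajectories
\begin{align}\label{eq:along}
 p_n^0-p_j^0\to0\quad\text{and}\quad\chi_n-\chi_j\to0
 \qquad\text{in }L^2((0,t)\times\Omega).
\end{align}

Step 4: We claim that
\begin{align}\label{eq:compaction}
 \int_{t_0}^t\!\int\gamma_n(P_n-P_j)^+\dd x\dd s\to0 .
\end{align}
Where $\gamma_n>0$ we have $P_n<p_n$. In addition, $P_j\ge p_j-\delta_j\gamma_j$
everywhere. Therefore
\begin{align*}
 \gamma_n(P_n-P_j)^+\le\gamma_n|p_n^0-p_j^0|+\delta_j\gamma_n\gamma_j
 +\gamma_n(\bar p_n-\bar p_j)^+ .
\end{align*}
The integrals of the first two terms tend to zero by \eqref{eq:weighted} and
\eqref{eq:along}. For the third term we use \eqref{eq:compress} and return to
Eulerian variables. There $\int\gamma_n(s,y)\dd y=\int\chi_n(s,y)\dd y$, and
$p_j\ge0$ implies
\begin{align*}
 (\bar p_n-\bar p_j)^+(s)\le p_n(s,y)+|p_n^0-p_j^0|(s,y)\qquad\text{for all }y .
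\end{align*}
Since $p_n\chi_n\le C\delta_n$, the integral of the third term is at most
$C\delta_n+C\|p_n^0-p_j^0\|_{L^1(Q_T)}$, with the norm taken in Eulerian
variables. This proves \eqref{eq:compaction}.

Step 5: We rewrite \eqref{eq:ode} in the variables $(\zeta,\eta)$. The growth
rates in open water are
\begin{align*}
 \phi_h(s,y):=S_h(s,y,0,0)\ge s_0,\qquad \phi_A(s,y):=S_A(s,y,0,0)\ge0 .
\end{align*}
Omitting the index, we have $\dot a=(S_A-aS_h-r)/h$ for $s>0$, and hence
\begin{align}\label{eq:zetaeta}
 \dot\zeta=\gamma-\chi+\frac{\phi_h}h+\psi_1,\qquad
 \dot\eta=\frac r{A+\kappa h}+\frac{\Xi(a)}h+\psi_2,
\end{align}
where
\begin{align*}
 \Xi(a):=\frac{a\phi_h-\phi_A}{a+\kappa},\quad
 \psi_1:=\frac{S_h-\phi_h}h,\quad
 \psi_2:=\frac{a(S_h-\phi_h)-(S_A-\phi_A)}{h(a+\kappa)} .
\end{align*}
The function $\Xi$ is non-decreasing in $a$. By \eqref{eq:bounds} we have
$a\le C$. If $S$ is Lipschitz continuous, then $(S(h,ah)-S(0,0))/h$ is bounded
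and Lipschitz continuous in $(\log h,a)$ on this range. Thus $\psi_1$ and
$\psi_2$ are bounded and Lipschitz continuous in $(\zeta,\eta)$, with constant
$C$. For $s\ge t_0$ we have $h\ge ct_0$. So the terms $\phi_h/h$, $\Xi/h$ and
$\psi_i$ are Lipschitz continuous in the position, with constant $C_{t_0}$.

Put $k:=|\Xi(a)|/h$. We claim that, with $C$ independent of $t_0$,
\begin{align}\label{eq:k}
 \int_{t_0}^t\!\int k\dd x\dd s\le C .
\end{align}
If $s_0=0$, then $h\ge c$ and $k$ is bounded. If $s_0>0$, consider the bounded
function $\Gamma:=a\phi_h-\phi_A$. On $\{A=1\}$ we have $1/h=a\le C$, so
$r/h\le C(1+\gamma)$. Consequently $|\dot a+\Gamma/h|\le C(1+\gamma)$, and
\begin{align*}
 \frac{\mathrm d}{\mathrm ds}|\Gamma|\le-s_0\frac{|\Gamma|}h+C(1+\gamma+|\bfu|).
\end{align*}
Integration and Lemma \ref{lem:pressure}(b) give \eqref{eq:k}.

Step 6: Let $M(s,x)$ be the distance \eqref{eq:M} between the states with indices
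$n$ and $j$. It is absolutely continuous on $[t_0,t]$. For a.e.\ $s$, its
derivative equals that of any branch at which the maximum is attained. Suppose
that $0<M<1$. Up to exchanging $n$ and $j$, there are two cases.

If $M=\zeta_n-\zeta_j$, then $h_n>h_j$, and the term $\phi_h/h$ has a favourable
sign. We also drop $-\gamma_j\le0$. Then \eqref{eq:zetaeta} gives
\begin{align*}
 \dot M\le\gamma_n+|\chi_n-\chi_j|+CM+C_{t_0}\min\{|X_n-X_j|,1\}.
\end{align*}
By Lemma \ref{lem:distance}(a), $M\gamma_n\le C_{t_0}\gamma_n(P_n-P_j)^+$.

If $M=\mu(\eta_n-\eta_j)$, then $r_n=0$ by Lemma \ref{lem:distance}(b), and we
drop $-r_j\le0$. Moreover $a_n<a_j$. With $\Xi$ evaluated at the position $X_n$
in both terms, we obtain
\begin{align*}
 \frac{\Xi(a_n)}{h_n}-\frac{\Xi(a_j)}{h_j}
 \le\Xi(a_n)\Big(\frac1{h_n}-\frac1{h_j}\Big)
 \le k_n\,|1-e^{\zeta_n-\zeta_j}|\le2k_nM .
\end{align*}
Hence $\dot M\le C(1+k_n)M+C_{t_0}\min\{|X_n-X_j|,1\}$.

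In both cases, $\mathcal N:=\min\{M,1\}^2$ satisfies
\begin{align}\label{eq:gronwall}
 \dot{\mathcal N}\le C(1+k_n+k_j)\mathcal N+C_{t_0}\varrho
 \qquad\text{a.e.\ on }(t_0,t),
\end{align}
where
\begin{align*}
 \varrho:=\gamma_n(P_n-P_j)^++\gamma_j(P_j-P_n)^++|\chi_n-\chi_j|
 +\min\{|X_n-X_j|,1\}.
\end{align*}
By Steps 3 and 4, $\varrho\to0$ in $L^1((t_0,t)\times\Omega)$.

Step 7: It remains to estimate $\mathcal N(t_0)$. We again omit the index. Let
$y:=X(0)$, and define
\begin{align*}
 \Sigma:=t_0+\int_0^{t_0}(\gamma+|\bfu|)\dd s,\qquad
 h^\circ:=h_0+t_0\phi_h(0,\cdot),\qquad A^\circ:=A_0+t_0\phi_A(0,\cdot).
\end{align*}
Then $\int\Sigma\dd x\le Ct_0$. By (A3), $h^\circ\ge c(h_0+t_0)$ and
$A^\circ\le Ch^\circ$.

Suppose that $\Sigma\le1$. From $\dot h\le(\gamma+L)h+L$ and \eqref{eq:bounds} we
get $h+A\le Ch^\circ(y)$ on $[0,t_0]$. We also have $|X(s)-y|\le\Sigma$ and
$r\le C(1+\gamma)h$. Hence \eqref{eq:ode} gives
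\begin{align*}
 |\dot h-\phi_h(0,y)|+|\dot A-\phi_A(0,y)|\le C(1+\gamma)h^\circ(y)+C\Sigma .
\end{align*}
Since $t_0\le Ch^\circ$, integration yields
\begin{align*}
 |h(t_0)-h^\circ(y)|+|A(t_0)-A^\circ(y)|\le C\Sigma\,h^\circ(y).
\end{align*}
Let $z^\circ:=(\log h^\circ,-\log(A^\circ/h^\circ+\kappa))$. This is a bounded
measurable function, independent of $n$. If $\Sigma\le c$, then
$|(\zeta,\eta)(t_0)-z^\circ(y)|\le C\Sigma$. As $\mathcal N\le1$, we have in all
cases
\begin{align*}
 \mathcal N(t_0)\le C(\Sigma_n+\Sigma_j)+C|z^\circ(X_n(0))-z^\circ(X_j(0))| .
\end{align*}
By Step 3 and Lemma \ref{lem:comp},
$\limsup_{n,j}\int\mathcal N(t_0)\dd x\le Ct_0$.

Let $K>0$. By \eqref{eq:k}, the time integral of the coefficient
$C(1+k_n+k_j)$ in \eqref{eq:gronwall} exceeds $K$ only for $x$ in a set of
measure at most $C/K$. On the complement we apply Gr\"onwall's inequality. This
gives
\begin{align*}
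 \limsup_{n,j}\int\mathcal N(t)\dd x\le\frac CK+Ce^Kt_0 .
\end{align*}
We let $t_0\to0$ and then $K\to\infty$. At time $t$ both trajectories are at $x$,
and $|h_n-h_j|+|A_n-A_j|\le C\mathcal N^{1/2}$. Thus $(h_n,A_n)(t)$ converges in
$L^1(\Omega)$ for every $t$. By dominated convergence, $h_n$, $A_n$ and $P_n$
converge in $L^2(Q_T)$ to $h$, $A$ and $P=P(h,A)$.

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{th:main}]
Equation \eqref{eq:momentum} was obtained in Step 1. The strong convergence of
$\bfu_n$, $h_n$ and $A_n$, and the weak convergence of $r_n$, give
\eqref{eq:h}--\eqref{eq:ridging} with the initial conditions. From
$0\le p_n\le P_n+\delta_n\gamma_n$ we get $0\le p\le P$.

We turn to the flow rule. We have $p_n\gamma_n\ge P_n\gamma_n$ and
$p_n\chi_n\le C\delta_n$, and $\div\bfu_n$ has zero mean. Hence
\begin{align*}
 \int_{Q_{t_0,T}}\big(p_n^0\div\bfu_n+P_n\gamma_n\big)\dd x\dd t\le C\delta_n .
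\end{align*}
Each term is the product of a strongly and a weakly convergent sequence in
$L^2(Q_{t_0,T})$. In the limit,
$\int_{Q_{t_0,T}}(p\div\bfu+P\gamma)\le0$. Since $\gamma\ge0$ and
$\gamma=\chi-\div\bfu\ge-\div\bfu$, we have $\gamma\ge(\div\bfu)^-$. Therefore
\begin{align*}
 \int_{Q_{t_0,T}}\big(p(\div\bfu)^++(P-p)(\div\bfu)^-\big)\dd x\dd t\le0 .
\end{align*}
Both summands are non-negative, so they vanish a.e. As $t_0$ is arbitrary,
\eqref{eq:flowrule} holds. This proves (a).

For (b), we have $\div\bfu\le\chi\le b^+$ by \eqref{eq:chi}. The other bounds
follow from \eqref{eq:bounds}, Lemma \ref{lem:hardening} and weak lower
semicontinuity.
\end{proof}

\begin{remark}
Suppose that $h_*>0$ and $e<\infty$. The stress $\bfsigma=-p\bfI$ belongs to
$\K_e(P)$, and
$0\le D_e(P,\varepsilon(\bfu))-\bfsigma:\varepsilon(\bfu)\le P|\nabla\bfu|/e$.
Thus the solution of Theorem \ref{th:main} satisfies the momentum balance, the
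transport equations and the yield condition of the drag-dominated Hibler model
exactly. By part (b), it satisfies the flow rule up to a defect of size $C/e$ in
$L^1(Q_T)$.
\end{remark}

\section{Open problems}\label{sec:open}
The coupling problem of \cite{S26} is not settled here for finite $e$. The
hardening estimate then has no sign, in agreement with the instability found in
\cite{GK95,G99,KL26}. We do not expect our compactness argument to extend to that
case. Inertia is a separate difficulty, because the compacting regime is then
governed by a multidimensional quasilinear hyperbolic system. A Coriolis term
proportional to $h$ would introduce derivatives of $h$ into the proof of Lemma
\ref{lem:sobolev}.

Theorem \ref{th:main} allows open water at the initial time, but not open water
that persists or is created by melting. At a persistent ice edge, $\div\bfu$ may
have a singular part, and the weight $P$ in Lemma \ref{lem:hardening} gives no
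information there. The same question arises at a coast under offshore wind.

Finally, we do not know whether the solution is unique. The comparison in Steps
3--7 uses the convergence of the velocities, which is obtained by compactness and
without a rate.

\section{Appendix}
\subsection{Flows of Sobolev vector fields}
Let $\bfu\in L^\infty(0,T;H^1(\Omega)^2)$ with $\div\bfu\in L^\infty(Q_T)$, and
extend it periodically to $\mathbb R^2$. By \cite{DL89}, there is a flow
$X(s;t,x)$, unique up to null sets, with the following properties. For every $t$
and a.e.\ $x$, the curve $s\mapsto X(s;t,x)$ is an absolutely continuous solution
of $\dot X=\bfu(s,X)$ with $X(t;t,x)=x$. The identity
$X(s;t',X(t';t,x))=X(s;t,x)$ holds a.e. For $\varphi\in L^1(\Omega)$,
\begin{align*}
 \int\varphi(X(s;t,x))\exp\Big(\int_t^s\div\bfu(s',X(s';t,x))\dd s'\Big)\dd x
 =\int\varphi\dd x .
\end{align*}
If $\div\bfu\le b_0$ with $b_0\ge0$, it follows that
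\begin{align}\label{eq:compress}
 \int\varphi(X(s;t,x))\dd x\le e^{b_0T}\int\varphi\dd x
 \qquad\text{for }\varphi\ge0\text{ and }s\le t .
\end{align}
Only an upper bound on the divergence is needed here, which is why we follow
trajectories backwards in time.

If $z$ is bounded and absolutely continuous along a.e.\ trajectory, with
$\dot z\in L^1(Q_T)$, the same change of variables gives
\begin{align}\label{eq:chain}
 \partial_tz+\div(z\bfu)=\dot z+z\div\bfu
\end{align}
in the weak sense, including the initial value. By smooth approximation, every
$\pi\in W^{1,4}(\Omega)$ is absolutely continuous along a.e.\ trajectory, with
$\dot\pi=\bfu\cdot\nabla\pi$.

The next lemma is the estimate of \cite{CD08}, with a cut-off near the initial
time.

\begin{lemma}\label{lem:cdl}
Let $\bfu$ and $\tilde\bfu$ be as above, with divergences at most $b_0$. Let
$\sigma>0$, $\xi\in\mathbb R^2$ and $0\le t_0\le t\le T$. Then
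\begin{multline*}
 \int\sup_{s\le t}\log\Big(1+\frac{|X(s;t,x)-\tilde X(s;t,x+\xi)|}\sigma\Big)\dd x\\
 \le\frac{C_{b_0}}\sigma\Big(|\xi|+\|\bfu-\tilde\bfu\|_{L^1(Q_T)}
 +\int_0^{t_0}\|\bfu\|_1\dd s\Big)+C_{b_0}\int_{t_0}^T\|\nabla\bfu\|_{3/2}\dd s .
\end{multline*}
\end{lemma}
\begin{proof}
The derivative of the logarithm with respect to $s$ is bounded in absolute value
by
\begin{align*}
 \frac{|\bfu-\tilde\bfu|(s,\tilde X)}\sigma
 +\frac{|\bfu(s,X)-\bfu(s,\tilde X)|}{\sigma+|X-\tilde X|}.
\end{align*}
For $s<t_0$, the second term is at most
$(|\bfu(s,X)|+|\bfu(s,\tilde X)|)/\sigma$. For $s>t_0$ we use
\begin{align*}
 |\bfu(y)-\bfu(y')|\le C|y-y'|\big(\mathcal M|\nabla\bfu|(y)+\mathcal M|\nabla\bfu|(y')\big)
 \qquad\text{for a.e.\ }y,y',
\end{align*}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. We integrate in $s$
and $x$, and apply \eqref{eq:compress} and the boundedness of $\mathcal M$ on
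$L^{3/2}(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\mathcal F\subset L^1(\Omega)$ be relatively compact. Let $X$ and $\tilde X$
be maps that satisfy the inequality in \eqref{eq:compress}. Then
\begin{align*}
 \sup_{\varphi\in\mathcal F}\|\varphi\circ X-\varphi\circ\tilde X\|_1
 \le\omega\big(\|\min\{|X-\tilde X|,1\}\|_1\big),
\end{align*}
where $\omega(0+)=0$ and $\omega$ depends only on $\mathcal F$ and $b_0T$. The
same statement holds in $L^1((0,t)\times\Omega)$ for the maps
$(s,x)\mapsto(s,X(s;t,x))$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, cover $\mathcal F$ by finitely many $L^1$ balls of radius
$\epsilon$ whose centres are Lipschitz functions. By \eqref{eq:compress}, the
left-hand side is at most
$2e^{b_0T}\epsilon+C_\epsilon\|\min\{|X-\tilde X|,1\}\|_1$. The space-time
statement is proved in the same way.
\end{proof}

\end{document}
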